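# An elementary proof of the Bratteli–Kishimoto–Robinson theorem on approximately inner derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a flow on a separable C\*-algebra have nonzero Connes spectrum and a faithful family of covariant irreducible representations. Bratteli, Kishimoto and Robinson proved that its generator is not a pointwise limit of inner derivations on the elements of compact spectrum. Their proof rests on Kishimoto's theory of type I orbits. We give a direct proof from the Kaplansky density theorem and Fourier inversion. It needs no separability, and it also proves their corollary on the boundedness of limit derivations without primeness.

## 1. The theorem and what is new

Let $\alpha$ be a flow, that is, a point-norm continuous one-parameter automorphism group, on a nonzero C\*-algebra $A$. Let $\delta$ be its generator. For $k\in L^1(\mathbb R)$ put

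$$\hat k(s)=\int k(t)e^{ist}\,dt,\qquad \alpha_k(x)=\int k(t)\alpha_t(x)\,dt .$$

For closed $K\subset\mathbb R$, the spectral subspace $A^\alpha(K)$ consists of those $x$ for which $\alpha_k(x)=0$ whenever $\operatorname{supp}\hat k\cap K=\emptyset$. In particular $\alpha_k(A)\subset A^\alpha(\operatorname{supp}\hat k)$. The *geometric elements* form the dense subalgebra $A^\alpha_G=\bigcup_nA^\alpha([-n,n])$.

For an invariant C\*-subalgebra $B$, let $\operatorname{Sp}(\alpha|_B)$ be the smallest closed $K$ with $B\subset A^\alpha(K)$. The *Connes spectrum* $\Gamma$ is the intersection of these sets over all nonzero invariant hereditary $B$. It is a closed subgroup of $\mathbb R$ [O]. We write $\operatorname{ad}h(x)=[h,x]$.

Throughout we assume, as in [BKR]:

**(C)** There is a faithful family of irreducible representations $(\pi_j,\mathcal H_j)$ of $A$, in each of which $\alpha$ is implemented by a strongly continuous unitary group.

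**Theorem A** ([BKR, Theorem 2.1]). *Let $A$ be separable, and assume (C) and $\Gamma\ne\{0\}$. Let $h_n\in A$ be self-adjoint elements such that $\max_{|t|\le1}\|\alpha_t(x)-e^{ith_n}xe^{-ith_n}\|\to0$ for all $x\in A$. Then*

$$\mathcal D=\{x\in D(\delta): i[h_n,x]\to\delta(x)\}$$

*does not contain $A^\alpha_G$.*

**The previous proof.** The only proof I know of is the original one. It first obtains a faithful family of irreducible representations $\pi$ for which $\int^\oplus\pi\circ\alpha_t\,dt$ is of type I, with centre determined by $\Gamma$. For prime $A$ this is quoted from Kishimoto. For general $A$ it is derived in [BKR, Remark 2.3] from the theory of type I orbits [K1, K2], using iterated crossed products, duality, and a Glimm-type theorem for compact actions. Separability is then used to extract central sequences with prescribed spectrum, and these give the contradiction.

For separable *prime* $A$, [BKR, Corollary 2.5] shows further that every pointwise limit of inner \*-derivations on $A^\alpha_G$ is bounded. That proof also needs a generation theorem [K3] and a factor representation preserving the Connes spectrum.

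**What is new.** We replace all of this machinery by an elementary proof of one inequality.

**Theorem B.** *Let $A$ be any C\*-algebra, and assume (C) and $\Gamma\neq\{0\}$. Let $L>\sup_{r\in\mathbb R}\operatorname{dist}(r,\Gamma)$, and let $k\in L^1(\mathbb R)$ satisfy $\hat k=1$ on $[-L,L]$. Then*

$$\|\operatorname{ad}h\|\le 3\,\|\operatorname{ad}h\circ\alpha_k\|\qquad\text{for every self-adjoint }h\in A .$$

**Corollary C.** *Let $A$ be any C\*-algebra, and assume (C) and $\Gamma\neq\{0\}$. If $h_n\in A$ are self-adjoint and $\sup_n\|[h_n,x]\|<\infty$ for each $x\in A^\alpha_G$, then $\sup_n\|\operatorname{ad}h_n\|<\infty$. Consequently any pointwise limit of $(\operatorname{ad}ih_n)$ on $A^\alpha_G$ extends to a bounded \*-derivation of $A$, and it differs from $\delta|_{A^\alpha_G}$.*

Corollary C contains both Theorem A and [BKR, Corollary 2.5], with neither separability nor primeness. The proof occupies Sections 2–4. It uses the spectral theorem, Kaplansky density, polynomial approximation, Fourier inversion and uniform boundedness. About $\Gamma$ it uses only the definition and the fact that $\Gamma$ is a group. Section 5 is not needed for these results; it recovers the refinement in [BKR, Remark 2.2].

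**Idea and credit.** Put $c=\|\operatorname{ad}h\circ\alpha_k\|$. In a covariant irreducible representation, the expectations of $h$ in two vectors of nearby energy differ by at most $c$. If they differed by more at two energies a distance $r$ apart, an explicit integral would produce a nonzero invariant hereditary subalgebra whose spectrum has a wide gap around $r$. Since $\Gamma$ has no such gap, $h$ is nearly scalar.

The use of uniform boundedness is taken from [BKR]. The integral is a concrete form of averaging over the dual action, as in Landstad [L]. Its use here was suggested by Olesen and Pedersen's description of $\Gamma$ through ideals of the crossed product [OP]. No result of [L] or [OP] is assumed.

## 2. Setting

Let $A$ act faithfully on $\mathcal H=\bigoplus_j\mathcal H_j$. Then $\alpha_t=\operatorname{Ad}U_t$, where $U_t=e^{itH}$ and $H=\bigoplus_jH_j$. Let $E_j$ be the spectral measure of $H_j$.

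For $g\in L^1(\mathbb R)$, the weak integral $\alpha_g(T)=\int g(t)U_tTU_t^*\,dt$ defines a map on each $B(\mathcal H_j)$. This map is σ-weakly continuous, being the adjoint of a similar integral on the trace class. For Borel sets $S,S'\subset\mathbb R$,

$$T=E_j(S)\,T\,E_j(S')\ \text{ and }\ \hat g\equiv\gamma\text{ on }S-S'\quad\Longrightarrow\quad\alpha_g(T)=\gamma T. \tag{1}$$

By continuity it suffices to check this for $T=\langle\,\cdot\,,\xi\rangle\eta$, and then

$$\langle\alpha_g(T)u,v\rangle=\iint\hat g(s-s')\,d\langle E_j(s)\eta,v\rangle\,d\langle E_j(s')u,\xi\rangle .$$

For $f,g\in C_c^\infty(\mathbb R)$, the spectral theorem gives $\int\|g(H-p)u\|^2dp=\|g\|_2^2\|u\|^2$. By Cauchy–Schwarz, every bounded norm-continuous $X:\mathbb R\to B(\mathcal H)$ therefore satisfies

$$\Big\|\int f(H-p)\,X(p)\,g(H-p)\,dp\Big\|\le\|f\|_2\,\|g\|_2\,\sup_p\|X(p)\|, \tag{2}$$

and the matrix coefficients of the integrand are absolutely integrable.

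**Lemma 1.** *Let $n\ge1$, $a_1,\dots,a_n\in A$ and $g_0,\dots,g_n\in C_c^\infty(\mathbb R)$. Put*

$$W(p)=g_0(H-p)\,a_1\,g_1(H-p)\cdots a_n\,g_n(H-p).$$

*Then the weak integral $\int W(p)\,dp$ belongs to $A$.*

*Proof.* Write $g_m=\hat\varphi_m$ with $\varphi_m$ a Schwartz function, so that $g_m(H-p)=\int\varphi_m(t)e^{-ipt}U_t\,dt$. Moving all the unitaries to the right gives $W(p)=\int e^{-ipt}w(t)U_t\,dt$, where

$$w(t)=\int_{\mathbb R^n}\varphi_0(t_1)\varphi_1(t_2-t_1)\cdots\varphi_n(t-t_n)\;\alpha_{t_1}(a_1)\cdots\alpha_{t_n}(a_n)\,dt_1\cdots dt_n .$$

The function $w$ is continuous, integrable and $A$-valued. The matrix coefficients of $W$ are integrable, so Fourier inversion gives $\int W(p)\,dp=2\pi w(0)\in A$. ∎

## 3. Proof of Theorem B

Fix numbers $L>2\ell>0$, a function $k\in L^1(\mathbb R)$ with $\hat k=1$ on $[-L,L]$, and a self-adjoint $h\in A$. Put $c=\|\operatorname{ad}h\circ\alpha_k\|$, and define the *windows*

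$$\mathcal H_j(p)=E_j\big((p,p+\ell)\big)\mathcal H_j .$$

### Step 1. Nearby windows

By irreducibility and Kaplansky's theorem, the image of the unit ball of $A$ is σ-weakly dense in the unit ball of $B(\mathcal H_j)$. Hence

$$\|[h,\alpha_k(T)]\|\le c\,\|T\|\qquad\text{for all }T\in B(\mathcal H_j). \tag{3}$$

Let $\xi\in\mathcal H_j(p)$ and $\eta\in\mathcal H_j(p')$ be unit vectors, with $|p-p'|\le L-\ell$. By (1), the operator $T=\langle\,\cdot\,,\xi\rangle\eta$ is fixed by $\alpha_k$. So (3) gives

$$|\langle h\eta,\eta\rangle-\langle h\xi,\xi\rangle|=|\langle[h,T]\xi,\eta\rangle|\le c . \tag{4}$$

### Step 2. Distant windows

**Lemma 2.** *Let $\xi\in\mathcal H_i(p_0)$ and $\eta\in\mathcal H_i(p_0+r)$ be unit vectors, where $\operatorname{dist}(r,\Gamma)<L-2\ell$. Then $|\langle h\eta,\eta\rangle-\langle h\xi,\xi\rangle|\le c$.*

*Proof.* Suppose not. Since $\Gamma=-\Gamma$, we may interchange the two vectors if necessary and find $\mu$ with $\langle h\xi,\xi\rangle<\mu$ and $\langle h\eta,\eta\rangle>\mu+c$. Call a unit vector $v$ *low* if $\langle hv,v\rangle<\mu$, and *high* if $\langle hv,v\rangle>\mu+c$. For every $j$ put

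$$O_j=\{p:\ \mathcal H_j(p)\text{ contains a low vector and }\mathcal H_j(p+r)\text{ contains a high vector}\},$$

and define

$$S_j=\bigcup_{p\in O_j}(p,p+\ell),\qquad P=\bigoplus_jE_j(S_j),\qquad B=\{x\in A:x=PxP\}.$$

Then $B$ is a hereditary C\*-subalgebra of $A$. It is invariant because $P$ commutes with every $U_t$.

*The spectrum of $\alpha|_B$ has a gap around $r$.* Let $p,p'\in O_j$. Then $\mathcal H_j(p)$ contains a low vector and $\mathcal H_j(p'+r)$ contains a high one, so (4) forces $|p-p'-r|>L-\ell$. Hence, for every $j$,

$$S_j-S_j\subset K:=\{s:|s-r|\ge L-2\ell\}.$$

Applying (1) with $\gamma=0$ in each $\mathcal H_j$ gives $B\subset A^\alpha(K)$. By hypothesis $\Gamma\not\subset K$. The definition of $\Gamma$ therefore forces $B=\{0\}$.

*But $B$ has a nonzero element.* Choose a smooth function $f$ that is strictly positive on $(0,\ell)$ and zero elsewhere. Using positive parts of self-adjoint operators, put

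$$F_p=f(H-p),\qquad b_p=\big(F_p(\mu-h)F_p\big)_+,\qquad d_p=\big(F_{p+r}(h-\mu-c)F_{p+r}\big)_+ .$$

These operators preserve each $\mathcal H_j$, and they are bounded and norm-continuous as functions of $p$. Since $F_p\mathcal H_j$ is dense in $\mathcal H_j(p)$,

$$p\in O_j\iff b_p\text{ and }d_p\text{ are both nonzero on }\mathcal H_j. \tag{5}$$

For $a\in A$ consider the weak integral

$$y=\int F_p\,b_p\,a^*\,d_p\,a\,b_p\,F_p\;dp .$$

- We have $y=PyP$. Indeed, by (5) the integrand vanishes on $\mathcal H_j$ unless $p\in O_j$, and in that case $F_p=PF_p=F_pP$ on $\mathcal H_j$.

- We have $y\in A$. Replace $s\mapsto s_+$ by a polynomial in the definitions of $b_p$ and $d_p$. The integrand becomes a linear combination of products of $F_p,F_{p+r},h,a,a^*$ which begin and end with $F_p$ and contain $a$. After merging adjacent factors of the same kind, Lemma 1 shows that the integral lies in $A$. Now let the polynomials converge to $s_+$ uniformly on compact sets. By (2), the integrals converge to $y$ in norm.

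- We have $y\ne0$ for a suitable $a$. Since $p_0\in O_i$, both $b_{p_0}$ and $d_{p_0}$ are nonzero on $\mathcal H_i$. So is $b_{p_0}F_{p_0}$, because $b_pF_p(\mu-h)F_p=b_p^2$. Irreducibility provides $a\in A$ with $d_{p_0}^{1/2}\,a\,b_{p_0}F_{p_0}\ne0$. The integrand is then positive, continuous, and nonzero at $p_0$.

This contradicts $B=\{0\}$. ∎

### Step 3. Averaging

Fix $j$ and work on $\mathcal H_j$. The projections $P_m=E_j\big([m\ell/2,(m+1)\ell/2)\big)$, $m\in\mathbb Z$, have sum $1$. The range of $P_m$ lies in the window $\mathcal H_j(m\ell/2-\ell/4)$.

For $|z|=1$, the unitary $V_z=\sum_mz^mP_m$ commutes with every $U_t$, so it is fixed by $\alpha_k$. Thus (3) gives $\|\pi_j(h)-V_zhV_z^*\|\le c$. Averaging weakly over $z$, we obtain

$$\Big\|\pi_j(h)-\sum_mP_mhP_m\Big\|\le c . \tag{6}$$

Now let $L$ be as in Theorem B, and take $\ell$ so small that $\operatorname{dist}(r,\Gamma)<L-2\ell$ for all $r$. By Lemma 2, the numbers $\langle hv,v\rangle$, for unit vectors $v\in\bigcup_mP_m\mathcal H_j$, all lie in a single interval $[\lambda-c/2,\lambda+c/2]$. Hence $\|\sum_mP_mhP_m-\lambda\|\le c/2$, and (6) gives

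$$\|\pi_j(h)-\lambda\|\le 3c/2 .$$

It follows that $\|\pi_j([h,x])\|\le3c\|x\|$ for all $x\in A$. Since the family $(\pi_j)$ is faithful, Theorem B is proved. ∎

## 4. Proof of Corollary C and Theorem A

As $\Gamma$ is a nonzero subgroup, $\sup_r\operatorname{dist}(r,\Gamma)$ is finite. Choose $L$ and $k$ as in Theorem B, with $\hat k\in C_c^\infty(\mathbb R)$. Then $\alpha_k(A)\subset A^\alpha_G$, so the operators $\operatorname{ad}h_n\circ\alpha_k$ are pointwise bounded on $A$. The uniform boundedness principle and Theorem B give $\sup_n\|\operatorname{ad}h_n\|<\infty$. Any pointwise limit of $(\operatorname{ad}ih_n)$ on $A^\alpha_G$ is therefore bounded, and extends by continuity to a \*-derivation of $A$.

On the other hand, $\delta$ is unbounded on $A^\alpha_G$, because $\operatorname{Sp}(\alpha)\supset\Gamma$ is unbounded. We recall the standard argument. Put $k_q(t)=e^{-iqt}k(t)$, and let $x\in A^\alpha(K)$ with $K\subset(q-L,q+L)$ compact. Then $x=\alpha_{k_q}(x)$, so $\delta(x)=-\alpha_{k_q'}(x)$, and hence

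$$\|\delta(x)-iqx\|\le\|k'\|_1\|x\| . \tag{7}$$

Nonzero such $x$ exist for every $q\in\operatorname{Sp}(\alpha)$. This proves Corollary C.

Finally, if $\mathcal D\supset A^\alpha_G$ in Theorem A, then $\delta$ would be the pointwise limit of $(\operatorname{ad}ih_n)$ on $A^\alpha_G$. Corollary C excludes this. ∎

## 5. The local refinement

The same steps give [BKR, Remark 2.2], again without separability.

**Proposition D.** *Assume (C), and define $\mathcal D$ from any sequence of self-adjoint elements $h_n\in A$. If $\mathcal D\supset A^\alpha([-\varepsilon,\varepsilon])$ for some $\varepsilon>0$, then*

$$\mathcal D\cap A^\alpha([q-\varepsilon/2,q+\varepsilon/2])=\{0\}$$

*for all $q\in\Gamma$ with $|q|$ sufficiently large.*

*Proof.* Take $\ell=\varepsilon/10$ and $L=9\ell$. Choose $\hat k$ smooth, supported in $[-\varepsilon,\varepsilon]$, and equal to $1$ on $[-L,L]$. By uniform boundedness, $C=\sup_n\|\operatorname{ad}h_n\circ\alpha_k\|$ is finite. The estimates (4) and (6) and Lemma 2 required only $L>2\ell$, so they hold for each $h=h_n$ with $c\le C$.

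Fix $n$ and $j$, and work on $\mathcal H_j$. For each nonzero $P_m$, let $\lambda_m$ be the expectation of $h_n$ in some unit vector of its range. Put $D=\sum_m\lambda_mP_m$. By (4) and (6), $\|\pi_j(h_n)-D\|\le2C$.

Let $q\in\Gamma$ and $x\in A^\alpha([q-5\ell,q+5\ell])$. Consider the diagonals $\sum_mP_{m+\nu}xP_m$ of $x$, for $\nu\in\mathbb Z$.

If $|\nu\ell/2-q|>11\ell/2$, choose $g\in L^1(\mathbb R)$ such that $\hat g=1$ on $[(\nu-1)\ell/2,(\nu+1)\ell/2]$ and $\operatorname{supp}\hat g$ misses $[q-5\ell,q+5\ell]$. Then (1) gives

$$P_{m+\nu}xP_m=P_{m+\nu}\alpha_g(x)P_m=0 .$$

At most $23$ values of $\nu$ remain. For these, $\operatorname{dist}(\nu\ell/2,\Gamma)\le11\ell/2<L-2\ell$, so Lemma 2 gives $|\lambda_{m+\nu}-\lambda_m|\le C$ whenever both numbers are defined. Thus $[D,x]$ is a sum of at most $23$ diagonals

$$\sum_m(\lambda_{m+\nu}-\lambda_m)P_{m+\nu}xP_m,$$

each of norm at most $C\|x\|$.

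Since $j$ was arbitrary, $\|[h_n,x]\|\le27C\|x\|$ for all $n$. If also $x\in\mathcal D$, then $\|\delta(x)\|\le27C\|x\|$. By (7), this forces $x=0$ once $|q|>27C+\|k'\|_1$. ∎
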